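# Cobordism classes of manifold operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Malin and Salvatore construct manifold operads by surgery on the Fulton–MacPherson operad $\mathrm{FM}_d$. We study how far this method reaches. Every smooth manifold operad with free symmetric group actions is bimodule cobordant to $\mathrm{FM}_d$, in both directions. Without freeness, there are continuum many cobordism classes in each dimension $d\ge2$, even among operads that agree with $\mathrm{FM}_d$ up to a given arity. We also show that operadic surgery can be performed smoothly, answering a question of those authors.

## 1. Introduction and main results

The spaces of the operad $\mathrm{FM}_d$ [GJ] are compactified configuration spaces of $\mathbb R^d$, and composition parametrizes their boundaries. Chen, Malin and Salvatore [CMS] turned this feature into a definition. A *manifold operad* of dimension $d$ is a reduced operad $O$ in which $O(m)$, for $m\ge2$, is a compact topological $(md-d-1)$-manifold. Its boundary must consist of the composites of operations of smaller arity, with no relations beyond the operad axioms.

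A *bimodule cobordism from $B$ to $R$* is a reduced $(B,R)$-bimodule $W$ with the analogous property, where $W(m)$ has dimension $md-d$ [CMS, Definition 2.4.2]. We call two manifold operads *cobordant* if a zigzag of bimodule cobordisms joins them.

The main construction of [CMS] propagates a surgery in one arity to all higher arities. The resulting examples are topological, and all are cobordant to $\mathrm{FM}_d$. This leaves two basic questions. Is every manifold operad cobordant to $\mathrm{FM}_d$? And, as asked in [CMS, §1.1], can surgery be done with smooth manifolds with corners?

The answer to the first question depends on the group actions. Call $O$ *$\Sigma$-free* if each $\Sigma_m$ acts freely on $O(m)$, as it does for $\mathrm{FM}_d$.

**Theorem 1.0.1** (Theorem 4.2.2). *Let $O$ and $O'$ be smooth $\Sigma$-free manifold operads of dimension $d$. There is a smooth bimodule cobordism from $O$ to $O'$. Moreover, every smooth cobordism between their $n$-truncations extends to one from $O$ to $O'$.*

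For example, take a closed smooth $(d-1)$-manifold $N$, and label the gaps between consecutive points of a configuration on the line by points of $N$. This makes $\mathrm{FM}_1(m)\times N^{m-1}$ a smooth $\Sigma$-free manifold operad, so it is cobordant to $\mathrm{FM}_d$. For $d\ge2$ the cobordism cannot itself be free, even in arity $2$.

**Theorem 1.0.2** (Theorem 5.2.2). *Let $d\ge2$ and $n<\infty$. There are continuum many smooth manifold operads of dimension $d$ which agree with $\mathrm{FM}_d$ in arities $\le n$, and which are cobordant neither to each other nor to $\mathrm{FM}_d$.*

Here arbitrary topological cobordisms are allowed, with no assumption on collars or on the actions. Both theorems use the methods behind our answer to the second question.

**Theorem 1.0.3** (Theorem 3.2.1, Corollary 3.2.2). *Let $O$ be a smooth manifold operad. Every smooth $n$-truncated cobordism starting (or ending) at $O^{\le n}$ extends to a smooth cobordism starting (or ending) at $O$. In particular, every smooth equivariant surgery in the interior of $O(n)$ propagates to a smooth manifold operad.*

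We do not know whether the first theorem holds for topological $\Sigma$-free operads, or whether the second holds for $d=1$.

### 1.1. Outline of the proof

Bimodules have corners which are not orthants. For the multiplihedra, Ma'u and Woodward [MW] showed that the natural local models are toric, and we work with a version of Joyce's generalized corners [Jo]. Our induction on arity is that of [CMS]; Abouzaid and Blumberg [ABl] solve a related filling problem for flow categories. To keep the induction smooth, we embed the faces already constructed in a toric model, describe them by equations, and extend the equations.

For Theorem 1.0.1 we construct a nullbordism of $O$. In arity $2$ one folds an end of $O(2)\times[0,1]$ by the free involution, as in Conner–Floyd [CF]. In arity $n$ the obstruction is a closed $\Sigma_n$-manifold $Q$, whose action is no longer free. However, near each point some labels form a cluster, and the permutations of a cluster act freely.

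A Sylow $2$-subgroup of $\Sigma_n$ preserves a binary tree on the labels. We cut $Q\times[0,\infty)$ along one wall for each pair of labels, at a depth determined by this tree, and fold the wall by the corresponding transposition. An ultrametric inequality makes the folds fit together. Extra parameters make the walls transverse, and resolution of singularities removes those parameters. Abouzaid and Bai [ABa] use resolution in a similar way in complex bordism.

For Theorem 1.0.2 we count isolated fixed points of groups generated by disjoint transpositions. These counts define an ideal in a divided power algebra over $\mathbb F_2$, and Smith theory makes it a cobordism invariant. We realize continuum many ideals by an explicit recursion.

### 1.2. Organization of the paper

Section 2 defines smooth operads and cobordisms. Section 3 develops smooth surgery. Section 4 treats free actions. Section 5 constructs the invariant and the new cobordism classes. Section 6 is an appendix on resolving zero sets.

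## 2. Operads and corners

### 2.1. Manifolds modeled on a fan

Let $\Delta$ be a finite rational fan in a real vector space $N$ with a lattice, and let $M$ be the dual lattice. The spaces
$$U_\sigma=\mathrm{Hom}(\sigma^\vee\cap M,[0,\infty)),\qquad \sigma\in\Delta,$$
glue to the nonnegative toric variety $\mathbb T_\Delta$ [Fu, §4.1]. Evaluation at $m$ is the *monomial* $\chi^m$. The group $N$ acts by $\chi^m(v\cdot u)=e^{-\langle m,v\rangle}\chi^m(u)$, with one orbit for each cone. The closure of the orbit of $\sigma$ is $\mathbb T_{\Delta/\sigma}$. Here $\Delta/\sigma$ consists of the images in $N/\langle\sigma\rangle$ of the cones containing $\sigma$.

Let $K_\sigma\subset U_\sigma$ be the set where all invertible monomials equal $1$. It meets the orbit of $\sigma$ in one point, its *apex*. For any linear complement $H$ of $\langle\sigma\rangle$, the action identifies $U_\sigma$ with $K_\sigma\times H$. We write $\kappa$ for the first projection. A function on an open subset of $K_\sigma\times\mathbb R^k$ is *smooth* if it is locally a smooth function of the coordinates and finitely many monomials.

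**Definition 2.1.1.** A *$\Delta$-manifold* is a second countable Hausdorff space $X$ with charts in the spaces $K_\sigma\times\mathbb R^k$ and smooth transition maps. Each chart gives a map to $K_\sigma\subset\mathbb T_\Delta$. We require any two of these maps to differ by the action of a smooth $N$-valued function. A *scale* is a map $\rho:X\to\mathbb T_\Delta$ which differs in this way from each of them.

Scales form an affine space over $C^\infty(X,N)$. They therefore exist, can be patched by partitions of unity, and can be averaged over a finite group.

The preimage of the orbit of $\sigma$ is the *open stratum* of $\sigma$. The preimage of its closure is the *closed stratum* $X_\sigma$, a $\Delta/\sigma$-manifold with an induced scale. If every cone is generated by part of a lattice basis, then $X$ is an ordinary manifold with corners.

**Lemma 2.1.2.** *Let $X$ be a $\Delta$-manifold with a scale $\rho$.*

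1. *Smooth functions given on some closed strata, and agreeing on intersections, have a common smooth extension to $X$.*
2. *Let $x$ lie in the open stratum of $\tau$. If smooth functions $y=(y_1,\dots,y_k)$ restrict to coordinates on that stratum near $x$, then $(\kappa\rho,y)$ is a chart near $x$ with values in $K_\tau\times\mathbb R^k$.*

*Proof.* (1) It suffices to work near the apex of a chart. Setting the monomials outside $\sigma^\perp$ to zero gives a smooth retraction $r_\sigma$ onto the closed stratum of $\sigma$. It maps every closed stratum into itself. Start with $f=0$ and treat the given functions $f_\sigma$ in turn, replacing $f$ by $f+(f_\sigma-f)\circ r_\sigma$. This corrects $f$ on $X_\sigma$ without changing it on the strata already treated.

(2) In a chart with $x$ at the apex, the map is $(u,t)\mapsto(g(u,t)\cdot u,\,y(u,t))$ for a smooth $\langle\tau\rangle$-valued function $g$. A preimage of $(u',y')$ amounts to a solution $(v,t)$ of
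$$v=g((-v)\cdot u',t),\qquad y'=y((-v)\cdot u',t).$$
Since $\langle\tau\rangle$ fixes the apex, the Jacobian in $(v,t)$ is invertible when $u'$ is the apex. Apply the implicit function theorem, with $y'$ and the monomials of $u'$ as parameters. ∎

### 2.2. Fans of trees

Trees are rooted and labeled by a finite set $S$. Each vertex $v$ has a set $S_v$ of at least two inputs, and its *cluster* is the set of labels above it. An *RBW-tree* is colored so that each path from the root meets blue vertices, then at most one white vertex, then red vertices. Any color may be absent. The corollas are denoted $\bullet_B,\bullet_W,\bullet_R$.

A *height function* on an RBW-tree $T$ is nondecreasing away from the root. It is nonpositive on blue vertices, zero on white ones, and nonnegative on red ones. These functions form a cone whose faces correspond to the contractions of $T$. See the proof of [CMS, Proposition 3.3.1], where the method is credited to Ducoulombier and Turchin.

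Let $N_S$ be the space of real functions on pairs in $S$, with its integer lattice. Record a height function by letting $h_{ab}$ be the height of the vertex where $a$ and $b$ meet. This embeds the cone as $\sigma_T\subset N_S$. A relative interior point determines $T$, so these cones form a fan $\Delta^W_S$.

For uncolored trees, take nondecreasing functions modulo constants. They form a fan $\Delta_S$ in $\bar N_S=N_S/\mathbb R$. Its cone $\sigma_T$ is generated by part of a lattice basis, namely the indicator functions $e_I$ of the pairs in the proper clusters $I$ of $T$.

Assigning each pair to its meeting vertex gives an injection
$$\bigoplus_{v\text{ white}}N_{S_v}\ \oplus\bigoplus_{v\text{ not white}}\bar N_{S_v}\longrightarrow N_S/\langle\sigma_T\rangle, \tag{2.1}$$
which is primitive on lattices. Within the fan, a small perturbation of an interior point of $\sigma_T$ consists of an independent small height function at each vertex. Hence (2.1) identifies the product of the fans at the vertices with $\Delta^W_S/\sigma_T$. The same holds for uncolored trees.

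These maps make $\mathbb T(S)=\mathbb T_{\Delta_S}$ an operad and $\mathbb T^W(S)=\mathbb T_{\Delta^W_S}$ a $(\mathbb T,\mathbb T)$-bimodule.

### 2.3. Smooth operads and cobordisms

For a $(B,R)$-bimodule $W$ and an RBW-tree $T$, let $W(T)$ be the product over vertices of $B(S_v)$, $W(S_v)$ or $R(S_v)$, according to color. Define $O(T)$ similarly for an operad.

**Definition 2.3.1.** A *smooth manifold operad* of dimension $d$ is a reduced operad in which $O(S)$, for $|S|\ge2$, is a compact $\Delta_S$-manifold of dimension $d|S|-d-1$ with smooth $\Sigma_S$-action. Composition must identify $O(T)$ isomorphically with the closed stratum of $\sigma_T$. A *scale* on $O$ is an operad map $O\to\mathbb T$ consisting of scales.

A *smooth cobordism* from $B$ to $R$ is a reduced $(B,R)$-bimodule of compact $\Delta^W_S$-manifolds of dimension $d|S|-d$, with the same conditions on the actions and on the $W(T)$. It comes with scales on $B$ and $R$, and with a compatible bimodule map $W\to\mathbb T^W$ consisting of scales. Truncated versions are defined likewise.

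For operads this is the notion proposed in [CMS, §1.1], and it can be checked in codimension one. Suppose that each partial composite $O(S/I)\times O(I)\to O(S)$ is a diffeomorphism onto a union $F_I$ of disjoint boundary faces, and that each face occurs in exactly one $F_I$. By induction, a point of codimension $k$ is then a composite of interior points along a tree with $k$ edges. It lies in the $k$ sets $F_I$ given by that tree, and therefore in no others.

**Lemma 2.3.2.** *A scale on a truncation of a smooth manifold operad extends to the whole operad.*

*Proof.* In the next arity, choose any scale $\rho$ on $O(S)$. The scale prescribed on $F_I$ is $g_I\cdot\rho$, where $g_I$ takes values in $\bar N_S/\mathbb Re_I$. We need a common $\bar N_S$-valued lift of the $g_I$.

Near a point of the open stratum of $T$, complete the generators $e_I$ of $\sigma_T$ to a basis. The $e_I$-coordinate of the lift is prescribed on the faces other than $F_I$, and the remaining coordinates are prescribed on all faces. The prescriptions agree on intersections. Extend by Lemma 2.1.2(1), patch, and average. ∎

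**Proposition 2.3.3.** *Smooth manifold operads and smooth cobordisms are collarable manifold operads and bimodule cobordisms in the sense of* [CMS].

*Proof.* The chart in Lemma 2.1.2(2) can be chosen equivariant for the stabilizer of $x$. Choose an invariant generating set $\{m_i\}$ for the monomials of $K_\tau$. The moment map $u\mapsto\sum\chi^{m_i}(u)m_i$ is an equivariant homeomorphism onto the dual cone, matching strata with faces ([Fu, §4.2], [NO, §1]).

Thus each space is locally a convex cone times a representation. It is a topological manifold whose boundary is the union of its proper closed strata. A facet and the union of the other facets are codimension zero submanifolds of the boundary. The colimit maps in the definitions of [CMS] are continuous bijections from compact spaces, hence homeomorphisms.

Finally, projection along an invariant interior vector identifies the cone equivariantly with a half-space. The action is therefore locally linear, and such actions have equivariant collars [Br1, V.1.5]. ∎

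We write $1$ for the operad which is empty in all arities $\ge2$. A cobordism from $1$ to $O$ is a *right nullbordism*, and one from $O$ to $1$ is a *left nullbordism*.

## 3. Smooth surgery

### 3.1. Thickening a union of faces

Let a finite group $G$ act on $N$, preserving the lattice and $\Delta$. Let $\Lambda\subset\Delta\setminus\{0\}$ be invariant and closed under passage to larger cones.

A *$\Lambda$-system* of dimension $q$ consists of compact $\Delta/\sigma$-manifolds $X_\sigma$ of dimension $q-\dim\sigma$ with scales, for $\sigma\in\Lambda$. For $\sigma\subset\tau$, the space $X_\tau$ is identified with the corresponding closed stratum of $X_\sigma$. These identifications are transitive and preserve scales, and $G$ acts on all the data. The union $X_\Lambda$ has an equivariant map $\rho:X_\Lambda\to\mathbb T_\Delta$.

A *thickening* is a $q$-dimensional $\Delta$-manifold with $G$-action and equivariant scale whose closed strata indexed by $\Lambda$ form the given system.

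**Proposition 3.1.1.** *Every $\Lambda$-system has a thickening $Z$, possibly noncompact.*

*Proof.* **Step 1: an embedding.** On each $X_\tau$, choose finitely many smooth functions which separate points and include chart coordinates near every point. Extend them over $X_\Lambda$ by Lemma 2.1.2(1), treating cones in order of decreasing dimension. Together with their $G$-translates and $\rho$, they embed $X_\Lambda$ equivariantly in
$$\mathbb A=\mathbb T_\Delta\times V$$
for a representation $V$. Let $\mathbb A_\Lambda$ be the union of the strata of $\mathbb A$ indexed by $\Lambda$, and put $c=\dim\mathbb A-q$.

**Step 2: local equations.** Let $x\in X_\Lambda$ lie in the open stratum of $\tau$. Near $x$, write $\mathbb A=K_\tau\times H\times V$. Choose linear coordinates $(y,z)\in\mathbb R^k\times\mathbb R^c$ on $H\times V$ such that $y$ gives coordinates on the stratum of $X_\Lambda$ through $x$.

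Apply Lemma 2.1.2(2) to every $X_\sigma$ containing $x$. It shows that $X_\Lambda$ is locally the graph $z=\varphi(u,y)$ of a function defined on the $\Lambda$-strata of $K_\tau\times\mathbb R^k$, smooth on each closed stratum. Extend $\varphi$ by Lemma 2.1.2(1). Then $F=z-\varphi(u,y)$ cuts $X_\Lambda$ out of $\mathbb A_\Lambda$ near $x$.

**Step 3: global equations.** The vector group $\Gamma=N\times V$ acts on $\mathbb A$, and its orbits are the open strata. Give $\Gamma$ an invariant inner product. The derivative of $F$ along this action is a smooth family of maps $DF:\Gamma\to\mathbb R^c$. Each is the identity on the subspace $\mathbb R^c$ of $z$-directions.

At $x\in X_\Lambda$, the kernel of $DF$ consists of the directions tangent to the open stratum of $X_\Lambda$ through $x$. The orthogonal projection $\Pi(x)$ onto its orthogonal complement is therefore independent of the local choices.

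Set $\Phi=DF^*(DF\,DF^*)^{-1}F$. Along $X_\Lambda$ we have
$$\Phi=0,\qquad D\Phi=\Pi .$$
Both conditions survive patching and averaging. We obtain an equivariant smooth $\Gamma$-valued function $\Phi$ with these properties on a neighborhood of $X_\Lambda$.

Likewise, patch and average the local projections $DF^*(DF\,DF^*)^{-1}DF$, and take the spectral projection for the eigenvalues near $1$. This extends $\Pi$ to an equivariant smooth family of rank $c$ projections.

Let $Z$ be the zero set of the section $\Pi\Phi$ of $\operatorname{im}\Pi$ in a small invariant neighborhood of $X_\Lambda$. In the coordinates of Step 2, its derivative in $z$ is invertible at $x$. So $Z$ is locally a smooth graph over $K_\tau\times\mathbb R^k$. Over the $\Lambda$-strata this graph contains that of $\varphi$, and so equals it. These graphs are the required charts, and projection to $\mathbb T_\Delta$ is a scale. ∎

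**Corollary 3.1.2.**

1. *Let $\Lambda=\Delta\setminus\{0\}$. Then $X_\Lambda$ has arbitrarily small compact invariant neighborhoods $C\subset Z$ whose frontier is a closed smooth $G$-manifold $Q$. If $Q$ bounds a compact smooth $G$-manifold $Y$, then $C\cup_QY$ is a compact thickening.*
2. *Let $\Lambda=\Delta\setminus\{0,\sigma_0\}$ for an invariant ray $\sigma_0$. Then every $\Lambda$-system has a compact thickening.*

*Proof.* Choose an invariant smooth function $r\ge0$ on $Z$ with zero set $X_\Lambda$. Inside a compact invariant neighborhood of $X_\Lambda$, take $C=\{r\le\varepsilon\}$, where $\varepsilon>0$ is small and is a regular value on every open stratum. This gives (1).

In case (2), $Z\setminus X_\Lambda$ is an ordinary manifold with boundary. The hypersurface $r^{-1}(\varepsilon)$ meets that boundary in an ordinary corner, away from $X_\Lambda$. Round this corner equivariantly, and assign the whole resulting face to $\sigma_0$.

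In both cases, keep the scale near $X_\Lambda$ and patch it with an arbitrary equivariant scale elsewhere. ∎

### 3.2. Extension in arity

**Theorem 3.2.1.** *Let $R$ be a smooth manifold operad, and let $W$ be a smooth $n$-truncated cobordism from $B$ to $R^{\le n}$. Then $B$ extends to a smooth manifold operad, and $W$ extends to a smooth cobordism from it to $R$. The same holds with the two ends exchanged.*

*Proof.* Extend the scale over $R$ by Lemma 2.3.2, and let $|S|=n+1$. The products $W(T)$ are defined for all $T\neq\bullet_W,\bullet_B$. By (2.1) they form a system for $\Delta_S^W$ and $G=\Sigma_S$. Only the zero cone and the ray of $\bullet_B$ are missing.

Let $W(S)$ be a compact thickening from Corollary 3.1.2(2), and let $B(S)$ be its closed stratum for that ray. The proper closed strata of $B(S)$ are the products indexed by blue trees with more than one vertex. The inclusions of strata therefore extend both structures to arity $n+1$. Continue by induction. For the other end, omit $\bullet_R$ instead. ∎

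Taking $R=1$ shows that every smooth $\Sigma_2$-boundary is the space of binary operations of a smooth manifold operad. This is the smooth form of the existence statement in [CMS, Theorem 5.3.1].

**Corollary 3.2.2.** *Let $O$ be a smooth manifold operad, and let $M$ result from smooth equivariant surgeries in the interior of $O(n)$. There is a smooth manifold operad $O'$ which agrees with $O$ below arity $n$ and has $O'(n)=M$. It can be chosen with a smooth cobordism to $O$, or with one from $O$.*

*Proof.* We first construct a smooth cobordism from $O$ to itself. The quotient $N_S\to\bar N_S$ induces a bimodule map $\pi:\mathbb T^W\to\mathbb T$. It is proper, because the support of $\Delta^W_S$ is the full preimage of the support of $\Delta_S$. Choose a scale on $O$ and form the levelwise compact bimodule
$$\mathrm{Cyl}(S)=O(S)\times_{\mathbb T(S)}\mathbb T^W(S).$$

In a chart of $O(S)$, write $\rho(u,y)=g(u,y)\cdot u$. Translation by a lift of $-g$ to $N_S$ identifies this part of the fiber product with an open subset of $\pi^{-1}(K_\tau)\times\mathbb R^k$. The first factor is the nonnegative toric variety of the cones mapping into $\tau$, formed in the preimage of $\langle\tau\rangle$. So $\mathrm{Cyl}(S)$ is a $\Delta^W_S$-manifold, with its second projection as scale.

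To identify the closed stratum of $T$, choose a complement to the image of (2.1). On that stratum, $\pi$ is the product of the maps $\pi$ at white vertices, the identities at other vertices, and the identity of the complement. The stratum is therefore $\mathrm{Cyl}(T)$.

Now attach the handles of the surgeries to the interior of either copy of $O(n)$ in $\mathrm{Cyl}(n)$. Patch the scale and apply Theorem 3.2.1. ∎

### 3.3. Extension with both ends fixed

The following argument adapts the five-colored trees of [CMS, §4.3].

**Proposition 3.3.1.** *Let $k\ge1$, and let $O_0,\dots,O_{k+1}$ be smooth manifold operads with scales, where $O_0=O_{k+1}=1$. For $0\le j\le k$, let $W_j$ be a smooth cobordism from $O_j$ to $O_{j+1}$ inducing these scales. If one of them, $W_i$, is only given in arities $\le n$, then it extends to a smooth cobordism from $O_i$ to $O_{i+1}$.*

*Proof.* Let $|S|=n+1$. Consider trees with heights in $[0,k]$ that increase strictly away from the root. Mark a vertex by $W_j$ if its height is $j$, and by $O_j$ if its height lies in $(j-1,j)$. The functions $h_{ab}$ form a polytopal complex in $N_S$ with integral vertices. Its open cells are indexed by these marked trees. Let $\Delta$ be the fan of cones over this complex, placed in $N_S\times\{1\}$.

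As in (2.1), the quotient of $\Delta$ by the cone of a marked tree is a product over its vertices. The factor is $\Delta_{S_v}$ at a nonintegral height and $\Delta^W_{S_v}$ at an integral height. At heights $0$ and $k$ one omits the cones involving blue and red vertices, respectively. The corresponding strata of $W_0$ and $W_k$ are empty.

The products specified by the markings thus form a system, with identifications given by composition. Its only undefined term is $W_i(S)$, which belongs to the invariant ray over the constant function $i$. Take a compact thickening by Corollary 3.1.2(2). Its closed stratum for this ray has exactly the strata and scale required of $W_i(S)$. Continue by induction. ∎

In particular, the case $k=1$ turns a smooth right nullbordism into a smooth left nullbordism. The topological counterpart is [CMS, Theorem 2.4.10].

## 4. Operads with free actions

### 4.1. Folding

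Fix a finite set $S$, and let $\mathcal I$ be the set of its subsets with at least two elements.

**Proposition 4.1.1.** *Let $Q$ be a closed smooth $\Sigma_S$-manifold with a smooth partition of unity $(\phi_I)_{I\in\mathcal I}$ such that $\phi_{\gamma I}(\gamma x)=\phi_I(x)$ for $\gamma\in\Sigma_S$. Call $I$ active at $x$ if $\phi_I(x)>0$. Suppose that for every $x$:*

1. *any two active sets are nested or disjoint;*
2. *the group generated by the $\Sigma_I$ with $I$ active meets the stabilizer of $x$ trivially.*

*Then $Q$ bounds a compact smooth $P$-manifold, where $P\subset\Sigma_S$ is a Sylow $2$-subgroup.*

*Proof.* For a pair $p\subset S$, let $\mathcal I_x(p)$ be the chain of active sets containing $p$, and put $\delta_p=\sum_{I\supset p}\phi_I$.

The chains $\mathcal I_x(ab)$ and $\mathcal I_x(ac)$ are final segments of the chain of active sets containing $a$. Thus one contains the other, and the smaller is contained in $\mathcal I_x(bc)$. Using this for all orderings of $a,b,c$ gives
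$$\delta_{bc}\ge\min(\delta_{ab},\delta_{ac}),\qquad \delta_{ac}(x)<\delta_{ab}(x)\ \Longrightarrow\ \mathcal I_x(ac)=\mathcal I_x(bc). \tag{4.1}$$

**Step 1: the region to be folded.** The group $P$ is a product of iterated wreath products of $\Sigma_2$, so it preserves a binary tree labeled by $S$. Let $\mathcal B$ be the set of clusters of this tree. Each $\nu\in\mathcal B$ is divided into two *branches*. For a pair $p$, let $\nu(p)$ be the smallest member of $\mathcal B$ containing it, and define its *level* by $\ell(p)=2^{|\nu(p)|}$.

Let $\Omega=(1,2)^{\mathcal I\times\mathcal B}$. On $E=Q\times[0,\infty)\times\Omega$ define
$$g_p(x,r,w)=\ell(p)-r\sum_{I\supset p}\phi_I(x)\,w_{I,\nu(p)},\qquad D=\{g_p\ge0\text{ for all pairs }p\}.$$
Some $\phi_I(x)$ is at least $1/|\mathcal I|$, so $r$ is bounded on $D$. Hence $D\to\Omega$ is proper.

We use two actions on $E$. The group $\Sigma_S$ acts on $x$ and on the index $I$ of $w$. We write $t_p$ for the transposition of $p$, acting in this way. The group $P$ has a second action $*$, on $x$ and on both indices of $w$. For $\gamma\in P$,
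$$g_{\gamma p}(\gamma*e)=g_p(e),\qquad \gamma*(t_pe)=t_{\gamma p}(\gamma*e). \tag{4.2}$$

**Step 2: the walls are transverse.** Call $p$ *tight* at $e=(x,r,w)\in D$ if $g_p(e)=0$. If $p$ is tight and $\ell(q)<\ell(p)$, then $r\delta_q\le\ell(q)\le\ell(p)/2<r\delta_p$. Therefore
$$\delta_q(x)<\delta_p(x). \tag{4.3}$$

Suppose $p\neq q$ are tight and $\nu(p)=\nu(q)$. Each has one element in each branch, so there are distinct $a\in p$ and $a'\in q$ in the same branch. An inclusion $\mathcal I_x(p)\subset\mathcal I_x(q)$ would give $\delta_{aa'}\ge\delta_p$, contrary to (4.3). Thus neither chain contains the other. It follows that $p$ and $q$ are disjoint, and that the smallest member $I(p)$ of $\mathcal I_x(p)$ does not contain $q$.

Distinct members of $\mathcal B$ of equal size are disjoint. Hence any two distinct tight pairs of equal level are disjoint. Also, the matrix
$$\big(\partial g_q/\partial w_{I(p),\nu(p)}\big)_{p,q\text{ tight}}$$
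is diagonal with nonzero diagonal entries. So $D$ is a manifold with corners. Its face $\{r=0\}=Q\times\Omega$ meets no wall $\{g_p=0\}$.

**Step 3: one fold.** Let $p=\{a,b\}$ be tight at $e$. For any pair $q$, put $q'=t_pq$ if $\ell(q)>\ell(p)$, and $q'=q$ otherwise. We claim that $\nu(q')=\nu(q)$ and
$$g_{q'}\circ t_p=g_q\quad\text{near }e. \tag{4.4}$$

This is clear when $t_pq=q$. The remaining pairs are $\{a,c\}$ and $\{b,c\}$ with $c\notin p$.

If $c\notin\nu(p)$, these pairs have the same $\nu$, which is larger than $\nu(p)$. Then $t_p$ exchanges their functions, as claimed.

If $c\in\nu(p)$, we may suppose that it lies in the branch of $a$. By (4.3), $\delta_{ac}<\delta_{ab}$ near $e$. By (4.1), the same active sets contain $\{a,c\}$ and $\{b,c\}$ there. So $t_p$ preserves both $g_{ac}$ and $g_{bc}$, proving the claim.

In particular $t_pe\in D$, the pair $p$ is tight there, and $t_p$ identifies neighborhoods of $e$ and $t_pe$ in $D$. Let $Y$ be the quotient of $D$ by all identifications $e\sim t_pe$ with $p$ tight at $e$.

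**Step 4: the folds fit together.** Let $\mathcal P$ be the set of tight pairs at $e$. For $J\subset\mathcal P$, let $\pi_J$ be the product of the $t_p$ with $p\in J$, written with levels increasing from left to right. Factors of equal level commute by Step 2. For $q\in\mathcal P$, put
$$J_{<q}=\{p\in J:\ell(p)<\ell(q)\},\qquad q^J=\pi_{J_{<q}}(q).$$

Apply Step 3 to the factors of $\pi_J$ from right to left. Each pair remains tight until it is used, because a fold does not rename pairs of lower or equal level. We find that $\pi_Je\sim e$, that the tight pairs at $\pi_Je$ are exactly the $q^J$, and that $g_{q^J}\circ\pi_J=g_q$ near $e$. Moreover,
$$t_{q^J}\,\pi_J=\pi_{J_{<q}}\,t_q\,\pi_{J\setminus J_{<q}}=\pi_{J\triangle\{q\}}. \tag{4.5}$$
So the equivalence class of $e$ is $\{\pi_Je:J\subset\mathcal P\}$.

These points are distinct. Every tight pair lies in an active set, so by hypothesis (2) it suffices to distinguish the permutations $\pi_J$. Suppose $\pi_J=\pi_{J'}$, and choose $p=\{a,b\}$ of lowest level in $J\triangle J'$. Cancel the factors of lower level. We find that a product of tight transpositions of level greater than $\ell(p)$ takes $a$ to $b$. Thus $a$ and $b$ are joined by a path of tight pairs $q$, all with $\delta_q>\delta_p$ by (4.3). Then (4.1) gives $\delta_p>\delta_p$, a contradiction.

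Choose a small neighborhood $U$ of $e$ in $D$. The sets $\pi_JU$ are disjoint. By (4.5), their union is saturated, and the folds glue $\pi_JU$ to $\pi_{J\triangle\{q\}}U$ along their copies of $\{g_q=0\}$. Therefore
$$\{(e',s)\in U\times\mathbb R^{\mathcal P}: s_q^2=g_q(e')\text{ for all }q\}\longrightarrow Y,\qquad (e',s)\mapsto[\pi_{\{q\,:\,s_q<0\}}e']$$
is a homeomorphism onto an open set. Its source is a smooth manifold by Step 2.

By (4.5), charts at different base points differ locally by a map $\pi_J$ together with a signed permutation of the variables $s_q$. Variables which do not vanish at the point in question are smooth functions of $e'$ and can be dropped. The saturated neighborhoods also separate distinct classes. Thus $Y$ is a smooth manifold with boundary $Q\times\Omega$. By (4.2), $P$ acts smoothly on it.

**Step 5: removing the parameters.** Glue $D\times\mathbb R^{\mathcal I\times\mathcal B}$ along the same folds, letting $t_p$ act on the index $I$ in the fiber. By (4.5), the $\pi_J$ trivialize the result over each chart. We obtain a smooth $P$-vector bundle on $Y$.

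The function $w-(\tfrac32,\dots,\tfrac32)$ descends to an equivariant section. Its zero set is compact by Step 1. On $\partial Y$ it is transverse to zero, with zero set $Q$. Lemma 6.0.1 now shows that $Q$ bounds. ∎

### 4.2. Constructing the cobordisms

We pass from $P$ to $\Sigma_S$ by a transfer argument of the kind used by Stong [St].

**Lemma 4.2.1.** *Let $P$ be a Sylow $2$-subgroup of a finite group $G$. Let $Q$ be a closed smooth $G$-manifold whose stabilizers are $2$-groups. If $Q$ bounds $P$-equivariantly, then it bounds a compact smooth $G$-manifold whose stabilizers are $2$-groups.*

*Proof.* Unoriented equivariant bordism $\mathfrak N^G_*(-)$ is a $G$-homology theory with $\mathfrak N_*^G(G/H)=\mathfrak N_*^H$ [St]. Multiplication by the $G$-set $G/P$ is a natural endomorphism of it.

Let $H$ be a $2$-group. Then $G/P$ has an odd number of $H$-fixed points. Each other orbit $H/K$ has a free equivariant involution, since $N_H(K)/K$ is a nontrivial $2$-group. It therefore bounds a mapping cylinder. So our endomorphism is the identity on $\mathfrak N^H_*$.

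By induction over cells and passage to the colimit, it is an automorphism of $\mathfrak N_*^G(E\mathcal F)$, where $\mathcal F$ is the family of $2$-subgroups. This is the bordism group of actions with stabilizers in $\mathcal F$. If $Q=\partial Y$ as a $P$-manifold, then $G/P\times Q=\partial(G\times_PY)$ is zero in this group. Hence so is $Q$. ∎

**Theorem 4.2.2.** *A smooth $\Sigma$-free manifold operad has smooth left and right nullbordisms inducing any given scale. If $O$ and $O'$ are two such operads of the same dimension, every smooth cobordism from $O^{\le n}$ to $O'^{\le n}$ extends to one from $O$ to $O'$. In particular, taking $n=1$, such a cobordism exists.*

*Proof.* We construct a right nullbordism $V$ of $O$ whose stabilizers are all $2$-groups. Suppose it is defined in arities below $|S|$.

The products $V(T)$ with $T\ne\bullet_W$ form a system. They are empty if $T$ has a blue vertex. Their union $X$ is covered by the faces
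$$F_I=V(S/I)\times O(I),\qquad I\in\mathcal I,$$
where $I=S$ is allowed.

For $x\in X$, the sets $I$ with $x\in F_I$ are pairwise nested or disjoint. If $I_1,\dots,I_k$ are the maximal ones, then
$$x=(v,o_1,\dots,o_k)\in V(S/I_1/\cdots/I_k)\times\prod_j O(I_j).$$
Since $O$ is $\Sigma$-free, the stabilizer of $x$ meets $\prod_j\Sigma_{I_j}$ trivially. It therefore embeds in the stabilizer of $v$, and is a $2$-group.

Take a thickening, and an invariant metric on a compact invariant neighborhood of $X$. Let $U_I$ be the open $\eta$-neighborhood of $F_I$. If $\eta$ is small, then for every $z\in\bigcup U_I$ there is a point $x\in X$ which is fixed by the stabilizer of $z$ and lies in $F_I$ whenever $z\in U_I$. To see this, suppose there were counterexamples with $\eta\to0$. Pass to a convergent subsequence with constant stabilizer and constant set of indices $I$. Its limit is such a point $x$, a contradiction.

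Choose $C\subset\bigcup U_I$ and its frontier $Q$ as in Corollary 3.1.2(1). All stabilizers in $C$ are $2$-groups. An equivariant partition of unity subordinate to the sets $U_I\cap Q$ satisfies both hypotheses of Proposition 4.1.1. By that proposition and Lemma 4.2.1, $Q$ bounds a $\Sigma_S$-manifold $Y$ whose stabilizers are $2$-groups. Setting $V(S)=C\cup_QY$ completes the induction.

Proposition 3.3.1 with $k=1$ now gives a left nullbordism as well.

Finally, let $W$ be a smooth cobordism from $O^{\le n}$ to $O'^{\le n}$. Extend its scales to $O$ and $O'$ by Lemma 2.3.2. With these scales, choose a right nullbordism $V$ of $O$ and a left nullbordism $L$ of $O'$. Proposition 3.3.1, applied to $V,W,L$, extends $W$. ∎

## 5. Constructing new cobordism classes

### 5.1. An ideal of fixed point counts

In this subsection, operads and cobordisms are topological. We use two classical facts:

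- The fixed set of an elementary abelian $2$-group on a topological manifold without boundary is locally connected, and its components are $\mathbb F_2$-cohomology manifolds [Bo, Chapter V].
- A second countable cohomology manifold of dimension one is a topological manifold [Br2, V.16.32].

**Lemma 5.1.1.** *Let an elementary abelian $2$-group $K$ act on a compact topological manifold $X$. Then $X^K$ has finitely many isolated points, and none lies on $\partial X$. The number of isolated points of $(\partial X)^K$ is even.*

*Proof.* Attach $\partial X\times[0,\infty)$ to $X$, and let $F$ be the fixed set of the result. Only finitely many components of $F$ meet $X$. An isolated point of $X^K$ on $\partial X$ would give a half-line as a component, which is impossible.

If $p$ is isolated in $(\partial X)^K$, its component in $F$ contains $\{p\}\times(0,\infty)$ as an open subset. That component is a noncompact connected $1$-manifold, hence a line. Its two ends correspond to exactly two isolated points of $(\partial X)^K$. ∎

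On a set of $j+2r$ labels, let $K_{j,r}$ be generated by $r$ disjoint transpositions. We will use the following observation twice.

$(*)$ *If $K_{j,r}$ preserves a family of pairwise nested or disjoint sets of size at least two, then it preserves each member.*

Indeed, if a transposition $t$ moved a member $I$, then $I$ and $tI$ would overlap without being nested.

For a symmetric sequence $X$ of compact manifolds, let $n_{j,r}(X)$ count the isolated fixed points of $K_{j,r}$ on $X(j+2r)$. Put
$$f_X(y,z)=\sum_{j+2r\ge2}n_{j,r}(X)\frac{y^jz^r}{j!\,r!}.$$
This lies in the ring $\mathbb H$ of series with integer coefficients in the basis $y^jz^r/j!r!$. If $w\in\mathbb H$ has no constant term, then $w^j/j!\in\mathbb H$, since its coefficients are sums over set partitions. Thus $w$ can be substituted for $y$.

Let $\Gamma\subset\mathbb H/2$ be the subring of series in $z$ alone, with the topology of coefficientwise convergence. Write $f_O=\sum_j f_j(z)\,y^j/j!$. Define $\mathfrak a(O)\subset\Gamma$ to be the closed ideal generated by the $f_j$ modulo $2$.

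For $d\ge2$, the spaces of $\mathrm{FM}_d$ have positive dimension and free actions. Hence $\mathfrak a(\mathrm{FM}_d)=0$.

**Proposition 5.1.2.** *Cobordant manifold operads have the same ideal $\mathfrak a$.*

*Proof.* Let $W$ be a bimodule cobordism from $B$ to $R$. We count the isolated points of $(\partial W(S))^K$ for $K=K_{j,r}$.

The spaces $W(T)$ embed in $W(S)$, and each boundary point is a composite of interior points along a unique tree $T$ [CMS, §2.4]. If the point is fixed, then $(*)$ shows that $K$ fixes each vertex of $T$ and of every contraction of $T$. So $K$ acts factor by factor on the corresponding products.

The facets of $W(S)$ correspond to trees with exactly one nonwhite vertex. If $T$ has more than one, the point lies on the boundary of a facet. By Lemma 5.1.1 it is not isolated. If $T$ has exactly one, then $W(T)$ is a neighborhood of the point in $\partial W(S)$. The point is then isolated precisely when each coordinate is an isolated fixed point in its factor.

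Put $w=y+f_W$, where the term $y$ accounts for $W(1)$. A facet with a red vertex is $W(S/I)\times R(I)$ for an invariant set $I$. These facets contribute the series $(\partial_yw)f_R$.

A facet with a blue vertex has that vertex as its root. Some transposed pairs are attached directly to the root. The other $K$-orbits of labels are partitioned into blocks, each carrying a factor of $W$. These facets contribute $f_B(w,z)$.

Lemma 5.1.1 therefore gives
$$f_B(w,z)\equiv(\partial_yw)\,f_R(y,z)\pmod 2. \tag{5.1}$$

The series $\partial_yw$ has constant term $1$, so it is a unit. Substitution of $w$ for $y$ is also invertible over $\mathbb H$. Indeed, give $y$ and $z$ weights $1$ and $2$, and solve $v=y-f_W(v,z)$ recursively.

For a closed ideal $\mathfrak a\subset\Gamma$, the property of having all $y$-coefficients in $\mathfrak a$ is preserved by multiplication and by these substitutions. By (5.1), $f_B$ has this property if and only if $f_R$ does. ∎

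### 5.2. The examples

**Three manifolds.** For $m\ge2$, let $N_m=\mathbb{RP}^m\times[0,1]$ and $M_m=\partial N_m$. Let $\tau$ act on $M_m$ by the identity on one end and by a hyperplane reflection on the other. It has exactly one isolated fixed point.

Glue two copies of $N_m$ along $\tau$ to obtain a closed manifold $D_m$. Exchanging the copies is a smooth involution $\delta$ which restricts to $\tau$ on $M_m$. Choose a smooth function $\psi:D_m\to[-1,1]$ with regular value $0$, such that $\psi\delta=-\psi$ and $\{\psi\ge0\}=N_m$. Put
$$C_m=\{(x,t)\in D_m\times\mathbb R:\ |t|+|\psi(x)|\le2\}.$$

The generators of $\Sigma_2\times\Sigma_2$ act by $(x,t)\mapsto(\delta x,-t)$ and $(x,t)\mapsto(x,-t)$. We denote their product again by $\delta$. The space $C_m$ is a manifold with corners. Its four faces are the translates of the embedding
$$\iota:N_m\to C_m,\qquad\iota(x)=(x,2-\psi(x)),$$
and we have
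$$\delta\iota(v)=\iota(\tau v)\qquad(v\in M_m). \tag{5.2}$$

**The recursion.** For symmetric sequences, write
$$(X\cdot Y)(S)=\bigsqcup_{S=I\sqcup J}X(I)\times Y(J).$$
Let $\gamma_k(X)(S)$ be the space of unordered families of $k$ elements of $X$ whose label sets partition $S$.

Fix $d\ge2$ and a nonempty set $\Theta\subset\{2,3,\dots\}$. We define sequences $U_m,A,A'$, all empty in arities $\le1$, by
$$A=\gamma_2(U_{2d-1})\cdot\bigsqcup_{i\in\Theta}\gamma_{2^i}(U_{2d}),\qquad A'=U_{d+1},$$
where $U_m(S)$ is the disjoint union of the following three spaces of *terms*:

- **Type 0:** $[v;s_1,s_2]$ with $v\in M_m$ and labels $s_1,s_2$, subject to $[v;s_1,s_2]=[\tau v;s_2,s_1]$.
- **Type 1:** $[x;s,a,b]$ with $x\in N_m$, a label $s$, $a\in A$ and $b\in A'$.
- **Type 2:** $[c;a_1,a_2,b_1,b_2]$ with $c\in C_m$, $a_i\in A$ and $b_i\in A'$. We divide by $\Sigma_2\times\Sigma_2$, which acts on $c$ and permutes the $a_i$ and the $b_i$ separately.

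In each case the label sets of the arguments partition $S$. Since $U_m(S)$ involves $A$ and $A'$ only in smaller arities, the recursion is well defined. Set $O_\Theta=A\cdot A'$ in arities $\ge2$, and adjoin a unit.

**Composition.** Each label of an element of $O_\Theta$ is a direct argument of a unique subterm, which has type 0 or 1. To insert $(a,b)\in O_\Theta$ at that label, replace this subterm according to
$$[v;s_1,s_2]\circ_{s_2}(a,b)=[v;s_1,a,b],$$
$$[x;s,a_1,b_1]\circ_s(a,b)=[\iota(x);a_1,a,b_1,b].$$

**Proposition 5.2.1.** *$O_\Theta$ is a smooth manifold operad of dimension $d$, and*
$$f_{O_\Theta}=z\cdot\frac{z^2}{2!}\cdot\sum_{i\in\Theta}\frac{z^{2^i}}{(2^i)!}.$$

*Proof.* Insertion copies $a$ and $b$ unchanged, so nested insertions are associative. Insertions at labels belonging directly to different subterms commute.

It remains to insert $(a_1,b_1)$ and $(a_2,b_2)$ at the two labels of $[v;s_1,s_2]$. The two orders give
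$$[\iota(v);a_2,a_1,b_2,b_1]\qquad\text{and}\qquad[\iota(\tau v);a_1,a_2,b_1,b_2].$$
These agree by (5.2). The construction is natural in the labels, so $O_\Theta$ is an operad.

Arguments have disjoint nonempty label sets, so all the quotients above only forget orderings. Hence $O_\Theta(S)$ is a finite disjoint union of products of the manifolds $M_m$, $N_m$ and $C_m$, with one factor for each subterm. Induction gives
$$\dim U_m(S)=d|S|+m-2d,\qquad \dim A(S)=d|S|-2,\qquad \dim A'(S)=d|S|-d+1.$$
Thus $\dim O_\Theta(S)=d|S|-d-1$.

The boundary of such a product has one piece for each type 1 subterm and four for each type 2 subterm. The pieces correspond to the choices of a pair $(a,b)$ among the arguments of one subterm. Let $I$ be the label set of that pair. By the insertion formulas, the piece is the diffeomorphic image of one summand of $O_\Theta(S/I)\times O_\Theta(I)$, and each summand arises exactly once.

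The set $I$ determines the subterm, as the smallest one containing $I$, and then determines the pair. So each product has at most one piece with a given $I$. This verifies the criterion following Definition 2.3.1.

Now consider a fixed point of $K_{j,r}$. By $(*)$, the group preserves each subterm. It therefore acts trivially on all factors $N_m$ and $C_m$, which have positive dimension. So an isolated fixed point has only subterms of type 0. Each must be labeled by a transposed pair and carry the unique isolated fixed point of $\tau$. Counting the ways to distribute the pairs in $A\cdot A'$ gives the formula. ∎

**Theorem 5.2.2.** *For $d\ge2$, the operads $O_\Theta$ are pairwise noncobordant, and none is cobordant to $\mathrm{FM}_d$. For every $n$, continuum many of their classes contain a smooth operad agreeing with $\mathrm{FM}_d$ in arities $\le n$.*

*Proof.* Let $\epsilon_i\in\Gamma$ be the class of $z^{2^i}/(2^i)!$. By Lucas's congruence, $\epsilon_i^2=0$, and the squarefree monomials in the $\epsilon_i$ are exactly the basis elements $z^r/r!$.

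The closed ideal $\mathfrak a(O_\Theta)$ is generated by the nonzero element
$$\epsilon_0\epsilon_1\sum_{i\in\Theta}\epsilon_i .$$
The part of degree three in the $\epsilon_i$ of any element of this ideal is either zero or this generator. So the ideal determines $\Theta$, and Proposition 5.1.2 proves the first assertion.

If $\min\Theta\ge n$, then $O_\Theta^{\le n}=1^{\le n}$. By Theorem 4.2.2, $\mathrm{FM}_d$ has a smooth right nullbordism. Its truncation is a smooth cobordism from $O_\Theta^{\le n}$ to $\mathrm{FM}_d^{\le n}$. Theorem 3.2.1 extends it to a cobordism from $O_\Theta$ to the required operad. ∎

## 6. Appendix: Resolving equivariant zero sets

An equivariant section cannot always be made transverse. The following substitute combines Nash's approximation method [Na] with resolution of singularities. We use resolution in this form: a reduced scheme of finite type over $\mathbb R$ with a finite group action has an equivariant proper resolution which is an isomorphism over its smooth locus [Ko, Theorem 3.36 and §3.4.1].

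**Lemma 6.0.1.** *Let $G$ be finite, and let $Y$ be a smooth $G$-manifold with boundary. Let $s$ be a smooth equivariant section of a $G$-vector bundle $\mathcal E\to Y$. Suppose $s^{-1}(0)$ is compact and $s|_{\partial Y}$ is transverse to zero. Then $Q=s^{-1}(0)\cap\partial Y$ bounds a compact smooth $G$-manifold.*

*Proof.* Attach an open collar and extend $\mathcal E$ and $s$ over it. The original manifold is $\{\theta\ge0\}$ for an invariant smooth function $\theta$ with regular value $0$.

Embed a relatively compact invariant neighborhood of the original zero set in a representation $V$. Replace it by a tubular neighborhood $U\subset V$, adding the normal bundle to $\mathcal E$ and its tautological section to $s$. Embed $\mathcal E$ in $U\times V'$ for an orthogonal representation $V'$. Let $\Pi(u)$ be the orthogonal projection onto $\mathcal E_u$, and let $c$ be its rank.

Fix a compact invariant neighborhood $U_0\subset U$ of $\{s=0,\ \theta\ge0\}$. Approximate $\Pi$ and $s$ in the $C^1$ topology on $U_0$ by equivariant polynomial maps $\Pi'$ and $s'$, with $\Pi'$ symmetric. Let $L(u)$ be the sum of the eigenspaces of $\Pi'(u)$ with eigenvalue greater than $1/2$, and set
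$$X_0=\{u\in\operatorname{int}U_0:\ s'(u)\perp L(u)\}.$$

For close approximations, $X_0\cap\{\theta\ge0\}$ is compact. On $\{\theta=0\}$ the defining section remains transverse, and its zero set is equivariantly diffeomorphic to $Q$.

Let $X$ be the real algebraic subscheme of $V\times\mathrm{Gr}_c(V')$ defined by
$$\Pi'(u)L\subset L,\qquad s'(u)\perp L.$$
At $(u,L(u))$, the derivative of the first equation with respect to $L$ is the map $\xi\mapsto\Pi'\xi-\xi\Pi'$ on $\mathrm{Hom}(L,L^\perp)$. It is invertible, because $\Pi'$ has disjoint spectra on $L$ and $L^\perp$. Hence $u\mapsto(u,L(u))$ identifies $X_0$ with an open subset of $X(\mathbb R)$. By the Jacobian criterion, $X$ is smooth along $X_0\cap\{\theta=0\}$.

Take an equivariant resolution $\widetilde X\to X_{\mathrm{red}}$. The preimage of $X_0\cap\{\theta\ge0\}$ in $\widetilde X(\mathbb R)$ is compact. Where $\theta>0$ it is open in the smooth manifold $\widetilde X(\mathbb R)$, and near $\theta=0$ it is unchanged. It is therefore a compact smooth $G$-manifold with boundary $Q$. Discard any closed components of the wrong dimension. ∎
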